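# The Hodge–GUE correspondence for all Calabi–Yau weights and all couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hodge–GUE correspondence identifies the GUE partition function with *even* couplings with cubic Hodge integrals for *one* Calabi–Yau triple of weights. We remove both restrictions at once. Arbitrary real weights correspond to the Mittag-Leffler ensembles of random normal matrices, and the remaining couplings correspond to twisted sectors of Hurwitz–Hodge integrals. In particular we obtain an ELSV formula for all strictly monotone orbifold Hurwitz numbers. We also prove a deformation that contains a Hodge–Jacobi correspondence.

## 1. Introduction

### 1.1 Previous results

Let $\Lambda(z)=\sum\lambda_jz^j$. Dubrovin, Liu, Yang and Zhang [DLYZ] proved the conjecture of [DY] that the even GUE partition function is a product of two shifted partition functions of $\Lambda(-1)^2\Lambda(\frac12)$. They asked how general classes $\Lambda(z_1)\Lambda(z_2)\Lambda(z_3)$ with $\sum1/z_i=0$ are related to random matrices and to integrable systems. The best later results known to me are these.

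* **General weights.** The question on integrable systems is answered by the Hodge–FVH correspondence [LYZZ] and by KP integrability [Al, Kr]. Alexandrov [Al] also gives a formal Kontsevich-type integral, in which the times come from an external matrix. These works do not give an ensemble whose size plays the role it has in the GUE.
* **Other ensembles.** There are versions for the Laguerre ensemble with parameter $-\frac12$ [GGR] and for the Brézin–Gross–Witten model (see [YZ]). Both concern the weights $(-1,-1,\frac12)$.
* **Other couplings.** The correspondence gives an ELSV formula for strictly monotone 2-orbifold Hurwitz numbers with even parts [BG]. In 2026, [GXYZ] describe it as the only known ELSV-type formula for strictly monotone Hurwitz numbers. General GUE correlators are invariants of a cohomological field theory defined by topological recursion [ACNP]. The recent ELSV formula of [ABDKS2] concerns a different family.

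### 1.2 The matrix model

Let $S_\lambda(p)$ be the Schur function in the power sums $p_k$. Let $c(\square)$ be the content (column minus row) of a box and $\mathrm{hk}(\square)$ its hook length. Put
$$\Pi_\rho(x;\epsilon)=\exp\Big(\frac{\sinh(\rho\epsilon\partial_x/2)}{\sinh(\epsilon\partial_x/2)}\log x\Big)\in\mathbb Q[\rho][[x-1,\epsilon]].$$
This is the Stirling expansion of $\epsilon^\rho\,\Gamma(\frac x\epsilon+\frac{1+\rho}2)/\Gamma(\frac x\epsilon+\frac{1-\rho}2)$. For a positive integer $\rho$, both equal $\prod_{j=1}^\rho(x+(j-\frac{\rho+1}2)\epsilon)$. For an integer $m\ge1$ and $\rho\ne0$ define
$$\mathcal T_{m,\rho}(x,s)=\sum_\lambda S_\lambda(p)S_\lambda(q)\prod_{\square\in\lambda}\Pi_\rho\big(x+\rho\epsilon c(\square);\epsilon\big),\qquad p_k=\frac{ks_k}\epsilon,\quad q_k=\frac{\delta_{km}}{\rho\epsilon}.$$

For $\rho,\epsilon>0$ and $\gamma>-1$, the *Mittag-Leffler ensemble* is the random $N\times N$ normal matrix $M$ whose eigenvalue density on $\mathbb C^N$ is proportional to
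$$\prod_{i<j}|z_i-z_j|^2\prod_i|z_i|^{2\gamma}e^{-|z_i|^{2/\rho}/\epsilon}.$$

**Proposition 1.** *Let $x=\epsilon(\rho(N+\gamma)+\frac{\rho-1}2)$. As $N\to\infty$ with $x$ fixed, coefficientwise in $s$ and to all orders in $\epsilon$,*
$$\mathbb E\exp\frac1\epsilon\Big(\sum_ks_k\operatorname{tr}M^k+\frac1{m\rho}\operatorname{tr}(M^*)^m\Big)\sim\mathcal T_{m,\rho}(x,s).$$

Here the exponential is expanded and integrated termwise. By the classical formula for Gaussian averages of Schur functions, $\mathcal T_{2,1}$ is the GUE partition function with all couplings, divided by its value at $s=0$.

### 1.3 All weights

Fix $r\in\mathbb C\setminus\{0,1\}$ and put $\theta=r-1$. Every Calabi–Yau triple is proportional to some $(-1,-1/\theta,1/r)$. For a real triple one can take $r>1$ after a permutation. Set
$$\mathcal H_g(t)=\sum_n\frac1{n!}\sum_{i_1,\dots,i_n}t_{i_1}\cdots t_{i_n}\int_{\overline{\mathcal M}_{g,n}}\Lambda(-1)\Lambda(-\tfrac1\theta)\Lambda(\tfrac1r)\,\psi_1^{i_1}\cdots\psi_n^{i_n}.$$
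With $\bar s_k=\binom{rk}ks_k$, define
$$t_i(x,s)=\theta^2\sum_kk^{i+1}\bar s_k-\theta^{1-i}+\delta_{i1}+\theta x\delta_{i0},\qquad \mathcal F(x,s)=\sum_g(\theta^3r\epsilon^2)^{g-1}\mathcal H_g(t(x,s)),$$
$$A(x,s)=\frac\theta2\sum_{k,l}\frac{kl}{k+l}\bar s_k\bar s_l+\sum_k\Big(x-\frac{\theta k}{\theta k+1}\Big)\bar s_k .$$
The quotient $\binom{rk}k/(\theta k+1)$ is read as a polynomial in $r$.

**Theorem A.** *For every $r\neq0,1$,*
$$\log\mathcal T_{1,r}(x,s)=\frac{A(x,s)}{r\epsilon^2}+\mathcal F(x,s)-\mathcal F(x,0).\tag{1}$$
*If $r\ge2$ is an integer, put $x_j=x+(j-\frac{r+1}2)\epsilon$ and $s'_k=s_{rk}$, and set $s_k=0$ for $r\nmid k$. Then*
$$\mathcal T_{r,1}(x,s)=e^{A(x,s')/\epsilon^2}\prod_{j=1}^re^{\mathcal F(x_j,s')-\mathcal F(x_j,0)}.\tag{2}$$
*Finally, with $\partial_x^{-2}\log x=\frac{x^2}2\log x-\frac34x^2+x-\frac14$,*
$$\mathcal F(x,0)=\frac1{4\sinh(\epsilon\partial_x/2)\sinh(r\epsilon\partial_x/2)}\log x.\tag{3}$$

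For $r=2$, (2) and (3) together are the main theorem of [DLYZ], which we do not use. Formula (3) is included for completeness; compare the computation of these coefficients in [LYZZ].

### 1.4 All weights and all couplings

Let $\rho=r/m$. By homogeneity, the genus expansion has the form
$$\log\mathcal T_{m,\rho}=\sum_{g\ge0,\,n\ge1}\frac{\epsilon^{2g-2+n}}{n!}\sum_{\mu_1,\dots,\mu_n\ge1}h_{g;\mu}\,x^{2-2g-n+\theta|\mu|/m}\,p_{\mu_1}\cdots p_{\mu_n},\tag{4}$$
and $h_{g;\mu}=0$ unless $m$ divides $|\mu|$.

Let $\overline{\mathcal M}_{g,-\mu}(B\mathbb Z_m)$ parametrize twisted stable curves with an $m$-th root $L$ of the trivial bundle, of age $\{-\mu_i/m\}$ at the $i$-th marking. It has degree $m^{2g-1}$ over $\overline{\mathcal M}_{g,n}$, from which we pull back $\psi_i,\kappa_j,\lambda_j$. Let $\pi$ be the universal curve and $\mathsf c_z=\sum z^jc_j$. Let $\bar\mu_i\in\{1,\dots,m\}$ be the residue of $\mu_i$.

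**Theorem B.** *Let $m\ge1$, $r=m\rho\ne0,1$, $2g-2+n>0$, and let $m$ divide $|\mu|$. Then*
$$h_{g;\mu}=\Big(\frac{\theta^3\rho}m\Big)^{g-1}(\theta\rho)^n\,I_{g;\mu},$$
$$I_{g;\mu}=\theta^{|\bar\mu|/m}\prod_{i=1}^n\binom{\rho\mu_i-1}{\frac{\mu_i-\bar\mu_i}m}\int_{\overline{\mathcal M}_{g,-\mu}(B\mathbb Z_m)}\frac{\mathsf c_1(-R\pi_*L)\,\mathsf c_{1/\theta}(-R\pi_*L^{-1})\,\Lambda(\frac1r)\,e^{-\sum_{j\ge1}\kappa_j/(j\theta^j)}}{\prod_i(1-\mu_i\psi_i/m)}.$$

For $\rho=1$, the $h_{g;\mu}$ are the strictly monotone $m$-orbifold Hurwitz numbers, which count hypermaps. So this is an ELSV formula for them, for all $m\ge2$ and all $\mu$. For $(m,\rho)=(2,1)$ it computes every stable connected GUE correlator $\langle\prod\operatorname{tr}M^{\mu_i}\rangle_g=h_{g;\mu}\prod\mu_i$, odd traces included.

### 1.5 A Jacobi deformation

Define
$$P(u)=\frac{u(u+\theta)(u+r)}{\theta r},\qquad \xi_0(u)=u,\qquad \xi_{i+1}=P\xi_i',\qquad u(X)=\theta\sum_{k\ge1}\binom{rk}kX^k,$$
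$$\ell_i(p)=\theta\sum_k\binom{rk}kk^ip_k,\qquad Q(p)=\frac\theta{2r}\sum_{k,l}\binom{rk}k\binom{rl}l\frac{p_kp_l}{k+l},\qquad H=\sum_g(\theta r\epsilon^2)^{g-1}\mathcal H_g.$$
Let $w\in\mathbb C\setminus\{0\}$, and let $\sigma$ and $\nu-1$ be formal variables. Put
$$b_0=\sigma,\qquad b_{i+1}=\delta_{i0}-\nu\xi_i'(w),\qquad a=\frac{w(w+\theta)}{\theta r},\qquad a'=\frac{w(w+r)}{\theta r}.$$
Define $\alpha_k$ by $\sum k\alpha_kX^k=\frac{\sigma u}{\theta r}+\frac{\nu u}{w(w-u)}$ with $u=u(X)$, and set
$$\tau(p)=\exp\Big(\frac1\epsilon\sum_k\alpha_kp_k+Q(p)+H(b+\epsilon\ell(p))-H(b)\Big).$$

**Theorem C.** *We have*
$$\tau(p)=\sum_\lambda S_\lambda(p)\prod_{\square\in\lambda}\frac{G_{c(\square)}}{\epsilon\,\mathrm{hk}(\square)},\qquad G_c=\frac{\theta r}{w^2}\,\frac{\Pi_r(\nu+a(\sigma+rc\epsilon);\,a\epsilon)}{\Pi_\theta(\nu+a'(\sigma+\theta c\epsilon);\,a'\epsilon)}.$$

**Corollary D (Hodge–Jacobi).** *Let $r=2$, $w<-2$ and $C=\frac{4(w+1)^2}{w(w+2)}$. Let $M$ be an $N\times N$ Hermitian matrix with density proportional to $\det(C-M^2)^\beta$ on $M^2<C$, where $\beta>-1$. Substitute $\epsilon N=\sigma+\nu/a$ and $\epsilon(N+\beta)=\sigma+\nu/a'$ in its moments, which are rational in $N,\beta$. Then*
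$$\mathbb E\exp\sum_k\frac{p_k}k\operatorname{tr}M^{2k}=\tau(p)\big|_{\sigma\to\sigma+\epsilon/2}\cdot\tau(p)\big|_{\sigma\to\sigma-\epsilon/2}.$$

As in [DLYZ], all identities are between formal series in the couplings. Theorems A and C are derived from the Mariño–Vafa formula and the string and dilaton equations. Theorem B also uses topological recursion.

## 2. The matrix model

**Proof of Proposition 1.** The monomials $z^j$ are orthogonal for the weight, with squared norms $n_j\propto\epsilon^{\rho j}\Gamma(\rho(j+\gamma+1))$. For partitions with at most $N$ rows, the bialternant formula and Andréief's identity give
$$\mathbb E\big[S_\lambda(M)S_\mu(M^*)\big]=\delta_{\lambda\mu}\prod_{i}\frac{n_{\lambda_i+N-i}}{n_{N-i}}=\delta_{\lambda\mu}\prod_{\square\in\lambda}\frac{n_{N+c(\square)}}{n_{N+c(\square)-1}}.$$
The ratio $n_{N+c}/n_{N+c-1}$ is the Gamma quotient whose expansion is $\Pi_\rho(x+\rho c\epsilon;\epsilon)$. Expand both exponentials by the Cauchy identity. Each coefficient of degree at most $N$, where $\deg s_k=k$, is a fixed finite combination of products of these ratios. ∎

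The next lemma is a form of the power-map decomposition of the Ginibre ensemble [Du].

**Lemma 2.** *Let $\rho$ be a positive integer and $d\mid m$. Put $s'_k=s_{dk}$, and $s_k=0$ for $d\nmid k$. Then*
$$\mathcal T_{m,\rho}(x,s)=\prod_{j=1}^d\mathcal T_{m/d,\,d\rho}\big(x+\rho(j-\tfrac{d+1}2)\epsilon,\ s'\big).$$

*Proof.* Take $N=dn$. By Andréief's identity, the expectation in Proposition 1 is a normalized determinant of the moments of $z^i\bar z^{i'}$, $0\le i,i'<N$, for the deformed weight. That weight is invariant under $z\mapsto e^{2\pi\sqrt{-1}/d}z$. So the determinant splits into $d$ blocks, given by $i\equiv i'\equiv j-1\pmod d$.

In the variable $z^d$, block $j$ is the same model with parameters
$$(N,m,\rho,\gamma)\to\big(n,\ m/d,\ d\rho,\ (\gamma+j)/d-1\big).$$
Its value of $x$ is the one stated. For integer $\rho$, Proposition 1 is an equality in degrees up to the matrix size. Each coefficient of the claimed identity is a polynomial in $x$, so letting $n$ vary proves it. ∎

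## 3. A Fay identity for Hodge integrals

Write $\{X\}=(X,X^2,\dots)$ for a shift of $p$. We use three standard facts about series $f(p)$ with $f(0)=1$.

* **(K1)** $f$ is a KP tau function if and only if it satisfies the Fay identity [TT, HB]
$$\sum_{\mathrm{cyc}(1,2,3)}(X_0-X_1)(X_2-X_3)\,f(p+\{X_0\}+\{X_1\})\,f(p+\{X_2\}+\{X_3\})=0.$$
* **(K2)** A KP tau function is determined by its Schur coefficients of hook shape, through the Giambelli formula [HB].
* **(K3)** Every series $\sum_\lambda S_\lambda(p)S_\lambda(q)\prod_\square g_{c(\square)}$ is a KP tau function [OS].

In our normalization, the Mariño–Vafa formula [LLZ, OP] reads
$$\exp\Big(\frac1{r\epsilon}\sum_k\binom{rk}k\frac{p_k}{k^2}+Q(p)+H(\epsilon\ell(p))\Big)=\sum_\lambda S_\lambda(p)\prod_{\square\in\lambda}\frac{e^{(\theta+1/2)\epsilon c(\square)}}{2\sinh(\epsilon\,\mathrm{hk}(\square)/2)}.\tag{5}$$
The right side has the form (K3), by the principal specialization of $S_\lambda$.

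Let $z=1+Xz^r$. Lagrange inversion gives
$$z=\sum_{k\ge0}\binom{rk}k\frac{X^k}{\theta k+1},\qquad u(X)=\frac{\theta r(z-1)}{r-\theta z},\qquad\text{hence}\quad Xu'(X)=P(u).\tag{6}$$
Write $[u]=(\xi_0(u),\xi_1(u),\dots)$ for a shift of $t$. Then $\ell(\{X\})=[u(X)]$. Direct expansion gives
$$\frac{P(u)-P(v)}{u-v}+1-\frac{P(u)}u-\frac{P(v)}v=\frac{uv}{\theta r}.\tag{7}$$
Let $B=Q(\{X\}+\{Y\})-Q(\{X\})-Q(\{Y\})$, $u=u(X)$ and $v=u(Y)$. Then
$$e^{B}=\frac{u-v}{X-Y}\cdot\frac{\theta rXY}{uv}.\tag{8}$$
Indeed, both sides have constant term 1, and by (7) the operator $X\partial_X+Y\partial_Y$ sends both logarithms to $uv/(\theta r)$.

For dimension reasons, $\mathcal H_g\in\mathbb C[t_2,t_3,\dots][[t_0,t_1]]$, and $t_0^3$ divides $\mathcal H_0$. Therefore
$$E(u,v)=\exp\big(H(t+\epsilon[u]+\epsilon[v])-H(t+\epsilon[u])-H(t+\epsilon[v])+H(t)\big)$$
lies in $\mathbb C[u,v,t_2,t_3,\dots][[t_0,t_1,\epsilon]]$. In particular, $u$, $v$ and the $t_i$ with $i\ge2$ may be given arbitrary complex values. The next lemma is the KP integrability of [Al, Kr], in the form we need.

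**Lemma 3.** *For all $t$ and $w_0,\dots,w_3$,*
$$\sum_{\mathrm{cyc}(1,2,3)}(w_0-w_1)(w_2-w_3)E(w_0,w_1)E(w_2,w_3)=0.\tag{9}$$
*Consequently, the series $\tau$ of §1.5 is a KP tau function.*

*Proof.* Let $f$ be the exponential of $Q(p)+H(t^*+\epsilon\ell(p))$ plus an affine function of $p$, where $t^*=0$ or $b$. Divide its Fay identity by $f(p)^{-2}\prod_if(p+\{X_i\})$. By (8), the result is $(\theta r)^2\prod_iX_i/u(X_i)$ times (9), evaluated at $t=t^*+\epsilon\ell(p)$ and $w_i=u(X_i)$.

By (5), this identity holds for $t^*=0$. The part of (9) of given degrees in $t$ and in $\epsilon$ is a polynomial in the $t_i$ and $w_i$. After substitution these parts remain separated, by the number of factors $p_k$ and the power of $\epsilon$.

Infinitely many $\binom{rk}k$ are nonzero, so the forms $\ell_i$ are linearly independent by Vandermonde. Thus the $\ell_i$ and the $u(X_j)$ are algebraically independent, and (9) holds identically. Now take $t^*=b$ and apply (K1). ∎

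Differentiate (9) in $w_0$ at $w_0=w_1=w$, with $w_2=u$ and $w_3=v$. This gives
$$\frac{E(w,w)E(u,v)}{E(w,u)E(w,v)}=1+\frac{(w-u)(w-v)}{u-v}\,\partial_w\log\frac{E(w,u)}{E(w,v)}.$$
Now set $t=b-\epsilon[w]-\epsilon[v]$. The logarithmic derivative becomes $\epsilon\nabla\Delta$, where
$$\nabla=\sum_i\xi_i'(w)\partial_{t_i},\qquad\Delta=H(t+\epsilon[u]-\epsilon[v])-H(t),$$
and $\Delta$ and $\nabla\Delta$ are evaluated at $t=b$.

The string equation is
$$\sum_i(t_{i+1}-\delta_{i0})\partial_{t_i}H=-\frac{t_0^2}{2\theta r\epsilon^2}+\text{const}.$$
Its vector field at $t=b$ is $-\nu\nabla$. Put $\mathcal D=P(u)\partial_u+P(v)\partial_v$. Subtracting the string equations at $b+\epsilon[u]-\epsilon[v]$ and at $b$ gives
$$\nu\nabla\Delta=\mathcal D\Delta+\frac{(u-v)(\sigma+\epsilon(u-v)/2)}{\theta r\epsilon}.$$
Combining these formulas, we obtain the key identity:
$$\frac{e^{H(b+\epsilon[u]-\epsilon[w])+H(b+\epsilon[w]-\epsilon[v])}}{e^{H(b+\epsilon[u]-\epsilon[v])+H(b)}}=1+\frac{(w-u)(w-v)}\nu\Big(\frac{\epsilon\,\mathcal D\Delta}{u-v}+\frac{\sigma+\epsilon(u-v)/2}{\theta r}\Big).\tag{10}$$

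## 4. Proofs of Theorems C and A and Corollary D

### 4.1 Identity (10) at the roots of $P$

Put $F(\sigma,\nu)=H(b)$, $y=\nu+a\sigma$ and $y'=\nu+a'\sigma$. If $P(u)=0$, then $[u]=(u,0,0,\dots)$. The shift $b\mapsto b+\epsilon[u]-\epsilon[w]$ is then
$$(\sigma,\nu)\mapsto\big(\sigma+\epsilon(u-w),\ \nu+\epsilon P(w)\big).$$
Let $\delta_u$ be the centred difference operator with this step. Since $P(w)=a(w+r)=a'(w+\theta)$, the steps in $y$ and $y'$ are:

| | $\delta_0$ | $\delta_{-\theta}$ | $\delta_{-r}$ |
|---|---|---|---|
| $y$ | $ra\epsilon$ | $a\epsilon$ | $0$ |
| $y'$ | $\theta a'\epsilon$ | $0$ | $-a'\epsilon$ |

Let $u,v$ be distinct roots of $P$. Then $\mathcal D\Delta=0$, and the left side of (10) is $\exp(\delta_u\delta_vF)$ evaluated at $(\sigma+\epsilon(u-v)/2,\nu)$. Hence
$$\delta_0\delta_{-\theta}F=\log(y/\nu),\qquad\delta_0\delta_{-r}F=\log(y'/\nu).\tag{11}$$

We claim that
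$$\Theta:=\delta_0^2F+\log\nu-\log\Pi_r(y;a\epsilon)+\log\Pi_\theta(y';a'\epsilon)=0.\tag{12}$$
The coefficients of $\Theta$ are polynomials in $w$, so we may assume $P(w)\ne0$. By the definition of $\Pi$,
$$\delta_{-\theta}\log\Pi_r(y;a\epsilon)=\delta_0\log y,\qquad\delta_{-r}\log\Pi_\theta(y';a'\epsilon)=-\delta_0\log y'.$$
All three operators agree on functions of $\nu$. So (11) gives $\delta_{-\theta}\Theta=\delta_{-r}\Theta=0$.

Each $\delta_u$ is $\epsilon$ times a directional derivative times an invertible operator. The two directions here are independent, so $\Theta$ depends only on $\epsilon$.

The dilaton equation says that $(\sigma\partial_\sigma+\nu\partial_\nu+\epsilon\partial_\epsilon)F=-\frac1{24}$. This Euler operator commutes with $\delta_0$, so it sends $\Theta$ to $1-r+\theta=0$. Thus $\Theta$ is a constant. It vanishes at $\sigma=\epsilon=0$, $\nu=1$, because $t_0^3$ divides $\mathcal H_0$. This proves (12).

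### 4.2 Proof of Theorem C

Let $\tau^{(c)}$ be $\tau$ with $(\sigma,\nu)$ replaced by $(\sigma-c\epsilon w,\ \nu+c\epsilon P(w))$. This substitution sends $b$ to $b-c\epsilon[w]$ and $G_j$ to $G_{j+c}$. By (7) with $v=w$, it multiplies $\exp(\epsilon^{-1}\sum\alpha_kX^k)$ by $\chi(X)^c$, where
$$\chi(X)=\frac{w\,u(X)}{\theta rX\,(w-u(X))}.$$

Take $u=u(X)$ and $v=u(Y)$ in (10), so that $\mathcal D=X\partial_X+Y\partial_Y$. By the definition of $\tau$, the right side of (10) equals
$$\frac{\epsilon(w-u)(w-v)}{\nu(u-v)}\,\mathcal D\log\tau(\{X\}-\{Y\}),$$
and the left side equals
$$\frac{e^{\delta_0^2F-B}}{\chi(X)\chi(Y)}\cdot\frac{\tau^{(1)}(\{X\})\,\tau^{(-1)}(-\{Y\})}{\tau(\{X\}-\{Y\})}.$$
Using (8) and (12), we get
$$\mathcal D\,\tau(\{X\}-\{Y\})=\frac{G_0}\epsilon\,(X-Y)\,\tau^{(1)}(\{X\})\,\tau^{(-1)}(-\{Y\}).\tag{13}$$

Let $\tau_{ij}$ be the coefficient in $\tau$ of the Schur function of the hook $(i+1,1^j)$. Then
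$$\tau(\{X\}-\{Y\})=1+(X-Y)\sum_{i,j\ge0}\tau_{ij}X^i(-Y)^j.$$
With the convention $\tau_{-1,0}=\tau_{0,-1}=1$, equation (13) becomes
$$(i+j+1)\,\tau_{ij}=\frac{G_0}\epsilon\,\tau^{(1)}_{i-1,0}\,\tau^{(-1)}_{0,j-1}.$$
By induction,
$$\tau_{ij}=\frac1{(i+j+1)\,i!\,j!}\prod_{c=-j}^i\frac{G_c}\epsilon .$$
These are the hook coefficients of the right side of Theorem C. Both sides are KP tau functions, by Lemma 3 and (K3). By (K2) they are equal. ∎

### 4.3 Proof of Theorem A

In Theorem C take $w=-r$ and $\nu=1$. Then $a=1/\theta$, $a'=0$ and $\xi_i'(w)=P'(-r)^i=\theta^{-i}$. By (6), $u/(u+r)=\theta(z-1)$, so
$$k\alpha_k=\frac1r\binom{rk}k\Big(\sigma+\frac\theta{\theta k+1}\Big).$$
Replace $\epsilon$ by $\theta\epsilon$, and then put $\sigma=\theta(x-1)$ and $p_k=ks_k/\epsilon$. The box weight $G_c/\epsilon$ becomes $\Pi_r(x+rc\epsilon;\epsilon)/(r\epsilon)$. The argument of $H$ becomes $t(x,s)$, and the linear and quadratic terms become $A/(r\epsilon^2)$. This proves (1). Lemma 2 with $(m,\rho,d)=(r,1,r)$ then gives (2).

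The first equation of (11) gives (3) up to an affine function of $x$ in each genus. In genus 0 this function vanishes because $t_0^3$ divides $\mathcal H_0$. For $g\ge1$, the string equation minus $1/\theta$ times the dilaton equation reads, at $t(x,0)$,
$$x\partial_x\mathcal H_g=(2-2g)\mathcal H_g+\text{const}\cdot\delta_{g1}.$$
Also $\mathcal H_1(t(1,0))=0$ for dimension reasons. These conditions force the affine function to vanish. ∎

### 4.4 Proof of Corollary D

The Hankel determinant of an even weight splits into two blocks by parity. In the squared variable, the blocks are Jacobi ensembles with weight $z^\alpha(C-z)^\beta$ on $[0,C]$. Their sizes and parameters are $(n,\alpha)=(\lceil N/2\rceil,-\frac12)$ and $(\lfloor N/2\rfloor,\frac12)$. So $2n+\alpha$ takes the two values $N\pm\frac12$.

The Hua–Kadell formula [Ka] states that, in such an ensemble,
$$\mathbb E\,S_\lambda=\prod_{\square\in\lambda}\frac{C\,(n+c)(n+\alpha+c)}{\mathrm{hk}(\square)\,(2n+\alpha+\beta+c)},\qquad c=c(\square).$$
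Since $\alpha^2=\frac14$, we have $4(n+c)(n+\alpha+c)=(2n+\alpha+2c)^2-\frac14$. For $r=2$, on the other hand,
$$\frac{G_c}\epsilon\Big|_{\sigma\to\sigma\pm\epsilon/2}=\frac C4\cdot\frac{(N\pm\frac12+2c)^2-\frac14}{N\pm\frac12+\beta+c}.$$
The Cauchy identity and Theorem C finish the proof. ∎

## 5. Proof of Theorem B

The coefficients of $\log\mathcal T_{m,\rho}$ are Laurent polynomials in $\rho$, and $I_{g;\mu}$ is rational in $\rho$. So we may assume that $\rho$ is a positive integer and $r\ge2$. We follow the method of [LPSZ]. Beta integrals play the same role in [FLZ].

In this section $z,y,u,a$ are new variables. Consider the spectral curve
$$X=\frac z{(1+z^m)^\rho},\qquad y=z^m,\qquad\omega_{0,1}=y\frac{dX}X,\qquad\omega_{0,2}=\frac{dz\,dz'}{(z-z')^2}.$$
We have $\frac{dX}X=\frac{1-\theta z^m}{z(1+z^m)}dz$. Its zeros are simple, and lie at $o_j=\eta^j\theta^{-1/m}$, where $\eta=e^{2\pi\sqrt{-1}/m}$. For $1\le a\le m$, a residue computation gives
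$$\phi_a:=\frac{\theta^{a/m}z^a}{1-\theta z^m}=\theta^{a/m}\sum_{\mu\equiv a\ (m)}\binom{\rho\mu-1}{\frac{\mu-a}m}X^\mu.\tag{14}$$
We read the index of $\phi_a$ modulo $m$. Put $\mathsf x=-m\log X$ and $D=\frac1mX\partial_X$. For $2g-2+n>0$, put
$$\omega_{g,n}=\rho^{2-2g-n}\sum_\mu h_{g;\mu}\prod_id(X_i^{\mu_i}).$$

### 5.1 Results used

**(T1) Loop equations** [BDKS, Theorem 2.21]. Consider a series (K3) with $\sum q_kz^k=y(z)/\hbar$ and $g_c=e^{\hat\psi(\hbar c)}$, where $\hat\psi=\sum_k\hbar^{2k}\hat\psi_k$ and $\hat\psi_0(0)=0$. Put $X=ze^{-\hat\psi_0(y(z))}$. Suppose that $dX/X$ has simple zeros, and that $y(z)$, $\hat\psi_0'(y(z))$ and $\hat\psi_k(y(z))$ for $k\ge1$ are rational and regular at these zeros.

Then the logarithm of the series has a genus expansion, whose unstable terms give $\omega_{0,1}$ and $\omega_{0,2}$ as above. Its differentials are rational and satisfy the linear and quadratic loop equations. They therefore satisfy topological recursion if the stable ones have poles only at the zeros of $dX/X$, without residues. For $\hat\psi=\log(1+y)$ and $y=z^r$, topological recursion is known to hold [DOPS, BDKS].

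This applies to $\mathcal T_{m,\rho}$ at $x=1$, with $\hbar=\rho\epsilon$ and $\hat\psi=\log\Pi_\rho(1+y;\hbar/\rho)$.

**(T2) Graph formula** [Ey, DOSS]. Choose local coordinates with $\mathsf x-\mathsf x(o_j)=\zeta_j^2/2$. Let $f_j$ be the rational function vanishing at $z=0$ whose only pole is at $o_j$, with principal part $1/\zeta_j$. Set
$$\mathcal L_jf=\sum_{k\ge0}(2k-1)!!\,u^k\,[\zeta_j^{2k-1}]f,\qquad\Phi_{ji}(u)=\mathcal L_jf_i,\qquad\mathcal L_jy=y_j\,u\,e^{-\sum_{k\ge1}\varsigma_{jk}u^k}.$$
The differentials of topological recursion are integrals over $\overline{\mathcal M}_{g,n}$ of a sum over stable graphs $\mathcal G$, weighted by $1/|\mathrm{Aut}\,\mathcal G|$, with a label $j$ on each vertex. The factors are:

* at a vertex $v$: $(K/y_j)^{2g(v)-2+n(v)}\exp\sum_k\varsigma_{jk}\kappa_k$, where $K\ne0$ is a normalization constant;
* at an edge: $\big(\delta_{jj'}-\sum_i\Phi_{ji}(\psi)\Phi_{j'i}(\psi')\big)/(\psi+\psi')$;
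* at a leg: $\sum_{i,k}\Phi_{ji}(\psi)\,\psi^k\,dD^kf_i$.

**(T3) Orbifold Riemann–Roch** [Ch, Ts], in the form of [JPPZ, Corollary 4]. With $B_k(h)$ the Bernoulli polynomials, put
$$\Gamma_h^*(u)=\exp\sum_{k\ge1}\frac{(-1)^{k+1}B_{k+1}(h)}{k(k+1)}u^k,\qquad R_a(u)=\Gamma^*_{a/m}(u)\,\Gamma^*_{1-a/m}(u/\theta)\,\Gamma^*_0(-u/r)$$
for $0\le a\le m$. Note that $R_0=R_m$.

The pushforward of $\mathsf c_1(-R\pi_*L)\,\mathsf c_{1/\theta}(-R\pi_*L^{-1})\,\Lambda(1/r)$ to $\overline{\mathcal M}_{g,n}$ is a sum over stable graphs with labels $a\in\mathbb Z_m$ on the half-edges. The labels equal $-\mu_i$ on the legs, and they sum to zero on each edge and at each vertex. A graph has weight $m^{2g-1-h^1(\mathcal G)}/|\mathrm{Aut}\,\mathcal G|$, and the factors are:

* at a vertex: $\exp\sum_k\varsigma_k\kappa_k$, where $R_0(u)=e^{-\sum\varsigma_ku^k}$;
* at an edge: $(1-R_a(\psi)R_{-a}(\psi'))/(\psi+\psi')$;
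* at a leg: $R_a(\psi)$.

### 5.2 The $\omega_{g,n}$ satisfy topological recursion

General results of this kind are in [ABDKS1]. We give a direct reduction to the case $\rho=1$.

Call a function of $\mu$ *quasi-polynomial* if it is $\prod_i\binom{\rho\mu_i-1}{(\mu_i-\bar\mu_i)/m}$ times a function that is polynomial on each residue class modulo $m$. By (14), this means that its generating series is a finite combination of products of the functions $D^k\phi_a$. By (T1), it suffices to show that the stable $h_{g;\mu}$ are quasi-polynomial.

Let $\tilde h$ denote the coefficients (4) of $\mathcal T_{r,1}$. They satisfy topological recursion. Apply (T2) and (14) to that curve, noting that the $f_j$ and the $\phi_a$ span the same space. Since $\lfloor\frac{\rho\mu-1}r\rfloor=\lfloor\frac{\mu-1}m\rfloor$, it follows that $\mu\mapsto\tilde h_{g;\rho\mu}$ is quasi-polynomial for stable $(g,n)$.

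Lemma 2 for $\mathcal T_{r,1}$ with $d=\rho$, together with (4), gives
$$\rho^n\tilde h_{g;\rho\mu}=\rho\,h_{g;\mu}+\sum_{g'<g}\ \sum_{j=1}^\rho\big(j-\tfrac{\rho+1}2\big)^{2g-2g'}\binom{2-2g'-n+\theta|\mu|/m}{2g-2g'}h_{g';\mu}.$$
By induction on $g$, we only need to check the unstable terms on the right.

* For $(g',n)=(0,1)$ and $\mu=mk$, the binomial coefficient is divisible by $k(\theta k+1)$. Lagrange inversion applied to $\omega_{0,1}$ gives $h_{0;\mu}=\binom{rk-1}{k-1}/(k(\theta k+1))$.
* For $(g',n)=(0,2)$, the binomial coefficient is divisible by $|\mu|$. Put $v=1/z$. From $\omega_{0,2}$,
$$\sum h_{0;\mu}X_1^{\mu_1}X_2^{\mu_2}=\log\frac{v_1-v_2}{X_1^{-1}-X_2^{-1}}.$$
Applying $X_1\partial_{X_1}+X_2\partial_{X_2}$ gives $\frac{-r}{v_1-v_2}\big(\frac{v_1}{v_1^m-\theta}-\frac{v_2}{v_2^m-\theta}\big)$. This is a combination of products $\phi_a(z_1)\phi_{a'}(z_2)$.

Both contributions are quasi-polynomial, as required.

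### 5.3 Comparison of the graph sums

Choose $\zeta_j(z)=\zeta_0(\eta^{-j}z)$. Then $\mathcal L_jy$ is independent of $j$, and $\mathcal L_j\phi_a=\eta^{aj}\mathcal L_0\phi_a$. Comparing poles gives $\phi_a=C_0\sum_j\eta^{aj}f_j$, with $C_0\ne0$ independent of $a$.

The series $\mathcal L_0f$ is the asymptotic expansion, as $u\to0^+$, of $(2\pi u)^{-1/2}\int fe^{-\zeta_0^2/2u}\,d\mathsf x$. We may integrate over the ray $z>0$, on which $\mathsf x$ has its only minimum at $o_0$. Since $e^{-\mathsf x/u}=y^{1/u}(1+y)^{-r/u}$, we obtain Beta integrals:
$$\int\phi_a\,e^{-\mathsf x/u}d\mathsf x=-\theta^{a/m}\frac{\Gamma(\frac1u+\frac am)\Gamma(\frac\theta u+1-\frac am)}{\Gamma(\frac ru+1)},\qquad\int y\,e^{-\mathsf x/u}d\mathsf x=u\,\frac{\Gamma(\frac1u+1)\Gamma(\frac\theta u-1)}{\Gamma(\frac ru)}.$$
The second is a constant multiple of $u/(1-u/\theta)$ times the first with $a=m$.

Stirling's formula says $\Gamma(\frac1u+h)\sim\sqrt{2\pi}\,e^{-1/u}u^{1/2-h-1/u}\,\Gamma_h^*(u)$. Also $1/\Gamma_1^*(u)=\Gamma_0^*(-u)$. Hence
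$$\mathcal L_j\phi_a=C_0\,\eta^{aj}R_a(u),\qquad\mathcal L_jy=y_0\,u\,\frac{R_0(u)}{1-u/\theta},\qquad\Phi_{ji}=\frac1m\sum_a\eta^{a(j-i)}R_a .$$

So the vertex class in (T2) is that of (T3) multiplied by $e^{-\sum\kappa_k/(k\theta^k)}$. Since $\kappa$ classes are additive over vertices, these extra factors combine into the same class on $\overline{\mathcal M}_{g,n}$. The edge and leg factors in (T2) become
$$\frac1m\sum_a\eta^{a(j-j')}\frac{1-R_a(\psi)R_{-a}(\psi')}{\psi+\psi'},\qquad\frac1{mC_0}\sum_a\eta^{aj}R_a(\psi)\sum_k\psi^k\,dD^k\phi_{-a}.$$

Summing over $j$ at a vertex gives a factor $m$ and forces the labels $a$ at that vertex to sum to zero. The total power of $m$ is
$$m^{\#\text{vertices}-\#\text{edges}-n}=m^{2g-1-h^1(\mathcal G)}\cdot m^{-(2g-2+n)}.$$
This reproduces the sum in (T3). Finally, $\sum_k\psi^kD^kX^\mu=X^\mu/(1-\mu\psi/m)$. Extracting coefficients with (14) gives
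$$h_{g;\mu}=K_1^{\,g-1}K_2^{\,n}\,I_{g;\mu},\tag{15}$$
where $K_1,K_2\ne0$ depend only on $m$ and $\rho$.

### 5.4 The constants

Take $g=0$ and $\mu_i=mk_i$. At $t(1,0)$ we have $t_0=t_1=0$ and $\sum_it_i\psi^i=\psi\big(1-\frac1{1-\psi/\theta}\big)$. By the standard pushforward formula for $\kappa$ classes, these insertions produce $e^{-\sum\kappa_j/(j\theta^j)}$. So Lemma 2 with $d=m$, together with (1), gives
$$h_{0;\mu}=\frac m{\theta^3r}(\theta^2\rho)^nJ,\qquad J=\prod_i\binom{rk_i-1}{k_i-1}\int_{\overline{\mathcal M}_{0,n}}\frac{e^{-\sum\kappa_j/(j\theta^j)}}{\prod_i(1-k_i\psi_i)}.$$

In this sector all three Chern polynomials equal 1, and the forgetful map has degree $1/m$. Thus $I_{0;\mu}=\theta^nJ/m$. For $n=3$ and $n=4$ we have $J\neq0$ when the $k_i$ are large. Comparing with (15) in these two cases gives $K_2=\theta\rho$ and $K_1=\theta^3\rho/m$. ∎

**Example.** Let $m=2$, $g=1$ and $\mu=(2)$. The coefficient of $p_2$ in $\mathcal T_{2,\rho}$ at $x=1$ is
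$$\frac{\Pi_\rho(1;\epsilon)\,\big(\Pi_\rho(1+\rho\epsilon;\epsilon)+\Pi_\rho(1-\rho\epsilon;\epsilon)\big)}{4\rho\epsilon}.$$
Hence $h_{1;(2)}=(\rho-1)(2\rho-1)(3\rho+1)/24$. On the moduli side, the components with $L$ trivial and nontrivial have degrees $\frac12$ and $\frac32$. Theorem B gives $\frac{\rho\theta^2}{24}\big(\frac32-\frac5{2\theta}+\frac1\rho\big)$ with $\theta=2\rho-1$, which is the same number.

## References

* [ABDKS1] A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Symplectic duality via log topological recursion*, arXiv:2405.10720.
* [ABDKS2] The same authors, *A new family of weighted double Hurwitz numbers and a new ELSV-type formula with Ω-classes*, arXiv:2605.00584.
* [ACNP] J. E. Andersen, L. Chekhov, P. Norbury, R. Penner, *Models of discretized moduli spaces, cohomological field theories, and Gaussian means*, arXiv:1501.05867.
* [Al] A. Alexandrov, *KP integrability of triple Hodge integrals*, I (arXiv:2009.01615) and II (Anal. Math. Phys., 2021).
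* [BDKS] B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Topological recursion for Kadomtsev–Petviashvili tau functions of hypergeometric type*, J. London Math. Soc. 109 (2024).
* [BG] G. Borot, E. Garcia-Failde, *Simple maps, Hurwitz numbers, and topological recursion*, Comm. Math. Phys. 380 (2020).
* [Ch] A. Chiodo, *Towards an enumerative geometry of the moduli space of twisted curves and r-th roots*, Compos. Math. 144 (2008).
* [DLYZ] B. Dubrovin, S.-Q. Liu, D. Yang, Y. Zhang, *Hodge–GUE correspondence and the discrete KdV equation*, arXiv:1612.02333.
* [DOPS] P. Dunin-Barkowski, N. Orantin, A. Popolitov, S. Shadrin, *Combinatorics of loop equations for branched covers of sphere*, IMRN (2018).
* [DOSS] P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz, *Identification of the Givental formula with the spectral curve topological recursion procedure*, Comm. Math. Phys. 328 (2014).
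* [Du] G. Dubach, *Powers of Ginibre eigenvalues*, Electron. J. Probab. 23 (2018).
* [DY] B. Dubrovin, D. Yang, *On cubic Hodge integrals and random matrices*, arXiv:1606.03720.
* [Ey] B. Eynard, *Invariants of spectral curves and intersection theory of moduli spaces of complex curves*, Commun. Number Theory Phys. 8 (2014).
* [FLZ] B. Fang, C.-C. M. Liu, Z. Zong, *All genus open-closed mirror symmetry for affine toric Calabi–Yau 3-orbifolds*, Algebr. Geom. 7 (2020).
* [GGR] M. Gisonni, T. Grava, G. Ruzza, *Laguerre ensemble: correlators, Hurwitz numbers and Hodge integrals*, arXiv:1912.00525.
* [GXYZ] E. Garcia-Failde, J. Xu, D. Yang, D. Zagier, *On enumeration of b-angulations of surfaces from an integrability perspective*, arXiv:2604.26354.
* [HB] J. Harnad, F. Balogh, *Tau Functions and Their Applications*, Cambridge University Press, 2021.
* [JPPZ] F. Janda, R. Pandharipande, A. Pixton, D. Zvonkine, *Double ramification cycles on the moduli spaces of curves*, Publ. Math. IHÉS 125 (2017).
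* [Ka] K. Kadell, *The Selberg–Jack symmetric functions*, Adv. Math. 130 (1997).
* [Kr] R. Kramer, *KP hierarchy for Hurwitz-type cohomological field theories*, arXiv:2107.05510.
* [LLZ] C.-C. M. Liu, K. Liu, J. Zhou, *A proof of a conjecture of Mariño–Vafa on Hodge integrals*, J. Differential Geom. 65 (2003).
* [LPSZ] D. Lewański, A. Popolitov, S. Shadrin, D. Zvonkine, *Chiodo formulas for the r-th roots and topological recursion*, Lett. Math. Phys. 107 (2017).
* [LYZZ] S.-Q. Liu, D. Yang, Y. Zhang, C. Zhou, *The Hodge-FVH correspondence*, J. Reine Angew. Math. 775 (2021).
* [OP] A. Okounkov, R. Pandharipande, *Hodge integrals and invariants of the unknot*, Geom. Topol. 8 (2004).
* [OS] A. Orlov, D. Scherbin, *Hypergeometric solutions of soliton equations*, Theoret. Math. Phys. 128 (2001).
* [Ts] H.-H. Tseng, *Orbifold quantum Riemann–Roch, Lefschetz and Serre*, Geom. Topol. 14 (2010).
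* [TT] K. Takasaki, T. Takebe, *Integrable hierarchies and dispersionless limit*, Rev. Math. Phys. 7 (1995).
* [YZ] D. Yang, D. Zagier, *Mapping partition functions*, arXiv:2308.03568.
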